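\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\off}{off}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}
\title{Minor-Free Metrics and $\ell_\infty$-Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shortest-path metrics of planar graphs, and of graphs excluding any fixed minor, are known to embed into $\ell_\infty$ with distortion $3+\eps$ using $\calO(\log n)$ coordinates. Filtser, Gottlieb, and Krauthgamer asked how many coordinates planar metrics require at distortion $1+\eps$. We determine this number up to a constant factor for every fixed distortion $\alpha>1$ other than $2$. It is $\Theta(\log^2 n)$ if $1<\alpha<2$, and $\Theta(\log n)$ if $\alpha>2$. The upper bounds hold in every proper minor-closed class. They adapt the method by which Joret, Micek, Ossona de Mendez, and Wiechert bounded poset dimension in terms of weak coloring numbers.
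\end{abstract}

\maketitle

\section{Introduction}

A finite metric space $(X,d)$ is \emph{$K_t$-minor-free} if $X$ is a set of vertices of a connected $K_t$-minor-free graph $G$ with positive edge lengths, and $d$ is the shortest-path distance in $G$. It is \emph{planar} if $G$ can be chosen planar. Tree metrics, planar metrics, and metrics of graphs of bounded treewidth or bounded genus are all $K_t$-minor-free for a suitable $t$.

A basic way to represent a metric is to give every point a short vector of coordinates. For $\alpha\geq 1$, let $\dim_\alpha(X)$ be the least $N$ for which there is a map $F\colon X\to\R^N$ with
\[
d(x,y)/\alpha\leq \|F(x)-F(y)\|_\infty\leq d(x,y)\qquad\text{for all }x,y\in X.
\]
Such a map is an embedding into $\ell_\infty^N$ with \emph{distortion} at most $\alpha$. Every $n$-point metric has $\dim_1(X)\leq n$, as one can take the distances to all points as coordinates. For general metrics, $n^{\Omega(1)}$ coordinates are needed at every constant distortion~\cite{Mat}.

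Planar metrics do no better at distortion $1$. A cycle of even length $n$ needs $n/2$ coordinates, since one coordinate can preserve the distance of only one antipodal pair (see~\cite{LLR}). Filtser, Gottlieb, and Krauthgamer~\cite{FGK} asked how many coordinates planar metrics need at distortion $1+\eps$. We answer this question, and show that the answer changes at distortion $2$.

\begin{theorem}\label{thm:main}
Fix an integer $t\geq 5$ and a real number $\alpha>1$. The maximum of $\dim_\alpha(X)$ over all $K_t$-minor-free metrics $X$ with at most $n$ points is
\[
\Theta(\log^2 n)\quad\text{if }\alpha<2,
\qquad\qquad
\Theta(\log n)\quad\text{if }\alpha>2.
\]
The same is true of the maximum over planar metrics.
\end{theorem}

Earlier logarithmic bounds concern either special metrics or larger distortion. It was known that $\calO(\log n)$ coordinates suffice for
\begin{itemize}
\item tree metrics, with distortion $1$ (Linial, London, and Rabinovich~\cite{LLR});
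\item metrics of bounded doubling dimension, with distortion $1+\eps$ (Neiman~\cite{Nei});
\item $K_t$-minor-free metrics, with a distortion depending on $t$ (Krauthgamer, Lee, Mendel, and Naor~\cite{KLMN}, building on work of Rao~\cite{Rao});
\item $K_t$-minor-free metrics, with distortion $3+\eps$ (Filtser~\cite{Fil}).
\end{itemize}
The last result is the closest to ours. Theorem~\ref{thm:main} lowers its constant $3$ to the optimal value $2$. To our knowledge, no polylogarithmic upper bound was known for planar metrics at any distortion below $3$, and no superlogarithmic lower bound at any fixed distortion above $1$.

Our approach comes from the theory of posets. The dimension of a poset is the least number of linear extensions that together reverse all incomparable pairs. Likewise, $\dim_\alpha(X)$ is the least number of $1$-Lipschitz functions that together keep all pairs of points far enough apart. Joret, Micek, Ossona de Mendez, and Wiechert~\cite{JMOW} bounded the former using the weak coloring numbers of Kierstead and Yang~\cite{KY}. They color the vertices greedily, so that the few vertices weakly reachable from a given one can be named by their colors, and they group pairs by a signature of bounded size. They then analyze a supposed obstruction within one group through the leftmost vertex on its connecting paths. Weak coloring numbers have since been applied to boxicity~\cite{EW} and to distance sketches~\cite{EHK}. Here we carry the argument of~\cite{JMOW} over to metric embeddings.

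Let $G$ be a graph with positive edge lengths whose vertices are ordered from left to right. A vertex $u$ is \emph{weakly $\ell$-reachable} from $v$ if some walk from $v$ to $u$ of total length at most $\ell$ has $u$ as its leftmost vertex. As edges may be very short, one has to count clusters rather than vertices. This is done in the following theorem of Bourneuf and Pilipczuk, which rests on the buffered cop decompositions of Chang \emph{et al.}~\cite{CCLMST}. It is the only property of minor-free graphs that our upper bounds use.

\begin{theorem}[\cite{BP}]\label{thm:BP}
For all positive integers $t$ and $q$ there is an integer $c(t,q)$, bounded by a polynomial in $q$ for fixed $t$, with the following property. For every $K_t$-minor-free graph $G$ with positive edge lengths and every $\delta>0$, there is a partition $U_1,\dots,U_k$ of $V(G)$ such that
\begin{itemize}
\item each $G[U_i]$ is connected and has diameter at most $\delta$, and
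\item for each vertex $v$, there are at most $c(t,q)$ indices $i$ for which $G[U_i\cup\dots\cup U_k]$ contains a path of length at most $q\delta$ from $v$ to $U_i$.
\end{itemize}
\end{theorem}

Given such a partition, pick one vertex in each part and call it a \emph{hub}. Order the vertices part by part, with each hub first in its part. Then color the hubs greedily from left to right. With $c:=c(t,q)$, this gives the following properties.
\begin{itemize}
\item[(H1)] From every vertex, some hub is weakly $\delta$-reachable.
\item[(H2)] From every vertex, at most $c$ hubs are weakly $q\delta$-reachable.
\item[(H3)] The hubs have colors in $[c]:=\{1,\dots,c\}$, and two distinct hubs have different colors if one is weakly $q\delta$-reachable from the other.
\end{itemize}
We call the order together with the colored hubs a \emph{$(\delta,q)$-frame}.

\begin{obs}\label{obs:hub}
In a $(\delta,q)$-frame, for any vertices $x$ and $y$ there is a hub $z$ that is weakly $(d(x,y)+\delta)$-reachable from both and satisfies
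\[
d(x,z)+d(z,y)\leq d(x,y)+2\delta.
\]
\end{obs}
\begin{proof}
Let $u$ be the leftmost vertex of a shortest path between $x$ and $y$. Let $z$ be a hub that is weakly $\delta$-reachable from $u$. Walk from $x$, or from $y$, along the path to $u$, and continue to $z$.
\end{proof}

We use the following conventions. Unless stated otherwise, $X$ is a $K_t$-minor-free metric with $n\geq2$ points, and $G$ is its underlying graph. The number $\eps$ is the reciprocal of an integer, and $\eps\leq 1/40$. Constants hidden in $\calO(\cdot)$ may depend on $t$ and $\eps$. Logarithms are binary, and $d(x,\emptyset)=\infty$.

As a first use of frames, we preserve all distances of a single scale almost exactly.

\begin{theorem}\label{thm:one-scale}
For every $r>0$ there are $\calO(\log n)$ functions $h\colon X\to[0,r]$, each $1$-Lipschitz, such that whenever $d(x,y)\leq r$, one of them satisfies
\[
|h(x)-h(y)|\geq d(x,y)-3\eps r.
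\]
\end{theorem}
\begin{proof}
Let $\delta:=\eps r$ and $c:=c(t,2/\eps)$, and fix a $(\delta,2/\eps)$-frame. Let $W[v]$ be the set of hubs that are weakly $2r$-reachable from $v$, so $|W[v]|\leq c$. Give each hub $z$ an independent, uniformly random label $g(z)\in\{0,\delta,2\delta,\dots,r\}$. Define
\[
S:=\{v\in X: g(z)\leq d(v,z)\text{ for all }z\in W[v]\}
\]
and $h(v):=\min\{r,d(v,S)\}$. The function $h$ is $1$-Lipschitz.

Fix $x,y\in X$ with $d(x,y)\leq r$. With probability at least $p:=(1+1/\eps)^{-2c}$, each hub $z\in W[x]\cup W[y]$ receives the largest possible label not exceeding $d(x,z)$. Suppose this happens. Then $x\in S$, so $h(x)=0$, and $h(y)=d(v,y)\leq r$ for some $v\in S$. Observation~\ref{obs:hub} gives a hub $z\in W[v]\cap W[y]$ with
\[
h(y)\geq d(v,z)+d(z,y)-2\delta\geq g(z)+d(z,y)-2\delta.
\]
Since $z\in W[y]$, either $g(z)=r\geq d(x,y)$ or $g(z)\geq d(x,z)-\delta$. In both cases $h(y)\geq d(x,y)-3\delta$.

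Now take $\lceil 2p^{-1}\ln n\rceil$ independent samples of $h$. A given pair fails in all of them with probability at most $n^{-2}$, and there are fewer than $n^2$ pairs of distinct points.
\end{proof}

Next we prove the lower bounds in Theorem~\ref{thm:main}. Both rely on a packing bound: if $m$ points in a cube of side $a$ in $\R^N$ are pairwise at $\ell_\infty$-distance at least $b$, then
\begin{equation}\label{eq:packing}
m\leq(1+a/b)^N.
\end{equation}
Indeed, the cube is covered by at most that many half-open cubes of side $b$. Applied to the leaves of a star, \eqref{eq:packing} shows that $\Omega(\log n)$ coordinates are needed at every fixed distortion.

For distortion below $2$, we use the diamond graph argument of Newman and Rabinovich~\cite{NR}. We add to each diamond a gadget that forces many coordinates to separate the ends of a diagonal.

\begin{theorem}\label{thm:lower}
For every integer $L\geq1$ there is a planar graph with positive edge lengths, treewidth at most $3$, and at most $8^L$ vertices, whose metric $X$ satisfies
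\[
\dim_\alpha(X)\geq\Bigl(\frac1\alpha-\frac12\Bigr)^2\frac{L^2}{\log\frac{2}{2-\alpha}}
\qquad\text{for all }\alpha\in[1,2).
\]
\end{theorem}
\begin{proof}
Let $m:=2^L$. We construct graphs $G_0,\dots,G_L$, where $G_k$ has $4^k$ \emph{active} edges, each of length $2^{-k}$. The graph $G_0$ is a single active edge. To obtain $G_{k+1}$, put $\ell:=2^{-k}$ and replace every active edge $ab$ of $G_k$ by a gadget consisting of
\begin{itemize}
\item two new vertices $u,v$ and four active edges $au$, $ub$, $av$, $vb$ of length $\ell/2$, and
\item $m$ paths $ux_iy_iv$ ($i\in[m]$) with new inner vertices, whose three edges are not active and have lengths $\ell/4$, $\ell/2$, $\ell/4$, in this order.
\end{itemize}
This step does not change the distances between old vertices. It preserves planarity, as the $m$ paths can be drawn inside the cycle $aubv$. The bags $\{a,b,u,v\}$ and $\{u,v,x_i,y_i\}$ show that the treewidth stays at most $3$. The graph $G_L$ has $2+(2m+2)(4^L-1)/3\leq 8^L$ vertices.

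In $G_{k+1}$, a path from $u$ to $v$ is either one of the $m$ new paths or contains two edges of length $\ell/2$. Thus $d(u,v)=\ell$. For $i\neq j$, a path from $x_i$ to $y_j$ either visits both $u$ and $v$, or is one of $x_iux_jy_j$ and $x_iy_ivy_j$. Hence $d(x_i,y_j)=\ell$.

Let $(f_1,\dots,f_N)$ be an embedding of $G_L$ with distortion at most $\alpha$, and let $\eta:=1/\alpha-1/2$. Consider one gadget. Call a coordinate $f$ \emph{busy} for it if $|f(u)-f(v)|\geq\eta\ell$. For $i\neq j$, some coordinate $f$ satisfies $|f(x_i)-f(y_j)|\geq\ell/\alpha$. As $f$ is $1$-Lipschitz,
\[
|f(u)-f(v)|\geq\frac\ell\alpha-\frac\ell4-\frac\ell4=\eta\ell
\quad\text{and}\quad
|f(x_i)-f(x_j)|\geq\frac\ell\alpha-\frac\ell2=\eta\ell.
\]
So the busy coordinates alone place $x_1,\dots,x_m$ at pairwise distance at least $\eta\ell$. These points lie in a cube of side $\ell/2$ centered at the image of $u$. By~\eqref{eq:packing}, the number of busy coordinates is at least
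\[
B:=\frac{\log m}{\log(1+\frac1{2\eta})}=\frac{L}{\log\frac2{2-\alpha}}.
\]

Let $\Phi_k$ be the sum of $(f(a)-f(b))^2$ over all coordinates $f$ and all active edges $ab$ of $G_k$. Then $0\leq\Phi_k\leq N$. For real numbers $a,b,u,v$ we have
\begin{multline*}
(a-u)^2+(u-b)^2+(a-v)^2+(v-b)^2\\
=(a-b)^2+(u-v)^2+(a+b-u-v)^2.
\end{multline*}
Apply this to the values of each coordinate on each of the $4^k$ gadgets of $G_{k+1}$. We get $\Phi_{k+1}\geq\Phi_k+4^kB\eta^2\ell^2=\Phi_k+B\eta^2$. Therefore $N\geq\Phi_L\geq LB\eta^2$.
\end{proof}

Two things are missing for the upper bounds. The number of scales is not bounded by $\calO(\log n)$, so different scales must share coordinates. Moreover, at distortion $2+\eps$ we cannot pay one logarithm within a scale and a second one for combining the scales. The following notion helps with both.

An \emph{$r$-spider} on $X$ is a $1$-Lipschitz function $h\colon X\to[0,r]$, together with a partition of $\{x:h(x)>0\}$ into sets called \emph{legs}, such that
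\begin{equation}\label{eq:spider}
h(x)+h(y)+\eps r\leq d(x,y)\qquad\text{whenever $x,y$ lie in different legs.}
\end{equation}
Its \emph{gap} on a pair of points is
\[
\gap(x,y):=\begin{cases}
h(x)+h(y)&\text{if $x$ and $y$ lie in different legs,}\\
|h(x)-h(y)|&\text{otherwise.}
\end{cases}
\]
One may picture the legs as segments glued together at height $0$, with the gap as the distance in the resulting tree. Note that $\gap(x,y)\leq d(x,y)$. The functions in Theorem~\ref{thm:one-scale} are spiders with at most one leg. If we accept losing a factor of $2$, then a bounded number of spiders is enough.

\begin{theorem}\label{thm:half}
For every $r>0$ there are $\calO(1)$ $r$-spiders on $X$ such that whenever $d(x,y)\leq r$, one of them satisfies
\[
\gap(x,y)\geq d(x,y)/2-4\eps r.
\]
\end{theorem}

Encoding a single spider in $\ell_\infty$ may already take $\Omega(\log n)$ coordinates. Yet one spider from every scale can be encoded at the same cost.

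\begin{theorem}\label{thm:glue}
Suppose that for each $r\in\{2^i:i\in\mathbb{Z}\}$ we are given an $r$-spider on $X$, with gap $\gap_r$. Then there is a map $F\colon X\to\R^{\calO(\log n)}$ such that for each such $r$ and all $x,y\in X$ with $r/2<d(x,y)\leq r$,
\[
\gap_r(x,y)-5\eps r\leq\|F(x)-F(y)\|_\infty\leq(1+4\eps)\,d(x,y).
\]
\end{theorem}

The upper bounds in Theorem~\ref{thm:main} now follow. Let $\beta:=1$ if $\alpha<2$, and $\beta:=2$ if $\alpha>2$. By Theorem~\ref{thm:one-scale} or Theorem~\ref{thm:half}, each scale $r$ has a list of $m$ spiders such that every pair with $d(x,y)\leq r$ has gap at least $d(x,y)/\beta-4\eps r$ in one of them. Here $m=\calO(\log n)$ if $\beta=1$, and $m=\calO(1)$ if $\beta=2$. For each $j\in[m]$, apply Theorem~\ref{thm:glue} to the $j$-th spiders of all scales. Concatenating the $m$ maps gives a map $F$ with $\calO(m\log n)$ coordinates such that
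\[
(1/\beta-18\eps)\,d(x,y)\leq\|F(x)-F(y)\|_\infty\leq(1+4\eps)\,d(x,y)
\]
for all $x,y\in X$. Since $\alpha>\beta$, the map $F/(1+4\eps)$ has distortion at most $\alpha$ when $\eps$ is small enough.

Theorems~\ref{thm:half} and~\ref{thm:glue} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:applications} gives some consequences and examines the dependence on $\eps$. Section~\ref{sec:open} lists the cases that remain open.

\section{Minor-Free Metrics}\label{sec:proofs}

The factor $2$ originates in the next lemma. Its proof follows the pattern of~\cite[Theorem~2]{JMOW}, with a connected component in the role of the alternating cycle.

\begin{lemma}\label{lem:key}
Let $r>0$, $\delta:=\eps r$, and $c:=c(t,16/\eps)$. There is a partition of $X$ into at most $(2/\eps+2)^c$ classes with the following property. Let $A$ and $B$ be classes, possibly equal, and let $0\leq\theta\leq r$. Let $\Gamma$ be the graph on
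\[
S:=\{p\in A\cup B: d(p,A)\leq\theta\text{ and }d(p,B)\leq\theta\}
\]
in which distinct points are adjacent if their distance is at most $\theta$. If $x\in A$ and $y\in B$ lie in the same component of $\Gamma$, then $d(x,y)\leq2\theta+4\delta$.
\end{lemma}
\begin{proof}
Fix a $(\delta,16/\eps)$-frame, and let $W[p]$ be the set of hubs that are weakly $2r$-reachable from $p$. Two hubs in $W[p]$ are joined through $p$ by a walk of length at most $4r$ whose leftmost vertex is one of the two. By (H3), the hubs in $W[p]$ therefore have distinct colors. Let $w_i(p)$ be the hub of color $i$ in $W[p]$, if there is one.

The \emph{signature} of $p\in X$ records, for each $i\in[c]$, whether $w_i(p)$ exists and, if so, the integer $\lfloor d(p,w_i(p))/\delta\rfloor\in\{0,\dots,2/\eps\}$. We partition $X$ by signature. This gives at most $(2/\eps+2)^c$ classes.

Let $C$ be the component of $\Gamma$ containing $x$ and $y$. We may assume that $x\neq y$, so $C$ has an edge. For every edge $uv$ of $C$, use Observation~\ref{obs:hub} to choose a hub $z_{uv}\in W[u]\cap W[v]$ with
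\[
d(u,z_{uv})+d(z_{uv},v)\leq\theta+2\delta.
\]
Let $z=z_{uv}$ be the leftmost of the chosen hubs, and let $i$ be its color. One end of this edge, say $u$, satisfies $d(u,z)\leq\theta/2+\delta$. The roles of $(A,x)$ and $(B,y)$ are symmetric, so we may assume that $u\in A$. Since $w_i(u)=z$, and all points of $A$ have the same signature,
\begin{equation}\label{eq:near}
\text{$w_i(a)$ exists and $d(a,w_i(a))\leq\theta/2+2\delta$, for every $a\in A$.}
\end{equation}

For each $p\in C$, choose $\bar p\in A$ with $d(p,\bar p)\leq\theta$, taking $\bar p:=p$ if $p\in A$. If $p\notin A$, then $p\in B$, so $\bar p$ belongs to $S$ and is adjacent to $p$. Thus $\bar p\in C$ in all cases.

\begin{claim}\label{claim:spread}
$w_i(\bar p)=z$ for every $p\in C$.
\end{claim}
\begin{proof}
This holds for $p=u$. As $C$ is connected, it is enough to consider an edge $pq$ of $C$ with $w_i(\bar p)=z$, and to show that $z':=w_i(\bar q)$ equals $z$.

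The sequence $\bar p,p,q,\bar q$ yields a walk in $C$ with at most three edges. Replace each of these edges by a walk in $G$ of length at most $4r$ whose leftmost vertex is the hub chosen for that edge. By the choice of $z$, the resulting walk from $\bar p$ to $\bar q$ has no vertex to the left of $z$. Extend it at its ends by walks witnessing $z\in W[\bar p]$ and $z'\in W[\bar q]$.

We obtain a walk between $z$ and $z'$ of length at most $2r+12r+2r=16r$, whose leftmost vertex is $z$ or $z'$. Both hubs have color $i$, so $z=z'$ by (H3).
\end{proof}

By Claim~\ref{claim:spread} and~\eqref{eq:near}, both $x=\bar x$ and $\bar y$ are within distance $\theta/2+2\delta$ of $z$. Hence
\[
d(x,y)\leq d(x,z)+d(z,\bar y)+d(\bar y,y)\leq2\theta+4\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $\delta:=\eps r$, and take the partition from Lemma~\ref{lem:key}. We use two kinds of spiders. For each class $A$, we take the function $p\mapsto\min\{r,d(p,A)\}$, with at most one leg.

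Next, for all classes $A,B$ and each $\theta\in\{\delta,2\delta,\dots,r\}$, let $S$ and $\Gamma$ be as in the lemma, and put
\[
h(p):=\max\{0,(\theta-\delta)/2-d(p,S)\}.
\]
For each $p$ with $h(p)>0$, choose a nearest point $s(p)\in S$. Group these points $p$ into legs according to the component of $\Gamma$ that contains $s(p)$. If $p$ and $q$ lie in different legs, then $d(s(p),s(q))>\theta$, and so
\[
h(p)+h(q)+\delta=\theta-d(p,s(p))-d(q,s(q))<d(p,q).
\]
Thus~\eqref{eq:spider} holds. In total we have $\calO(1)$ spiders.

Now let $d(x,y)\leq r$. We may assume that $d(x,y)>8\delta$, as otherwise there is nothing to prove. Let $\theta$ be the largest multiple of $\delta$ with $2\theta+4\delta<d(x,y)$. Then
\[
r\geq\theta\geq d(x,y)/2-3\delta>\delta.
\]
Let $A$ and $B$ be the classes of $x$ and $y$. If $d(y,A)>\theta$ or $d(x,B)>\theta$, then a spider of the first kind has gap at least $\theta$ on this pair. Otherwise $x$ and $y$ both belong to $S$, and by Lemma~\ref{lem:key} they lie in different components of $\Gamma$. The spider defined by $A$, $B$, and $\theta$ then has gap $\theta-\delta\geq d(x,y)/2-4\delta$.
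\end{proof}

To combine the scales we need sparse covers. These are well known to exist in minor-free metrics (see~\cite{Fil}). We derive them from frames, using the construction of Grohe, Kreutzer, and Siebertz~\cite{GKS} for unweighted graphs.

\begin{lemma}\label{lem:cover}
Let $D:=4/\eps+14$ and $s:=c(t,D)$. For every $r>0$ there are families $\calR_1(r),\dots,\calR_s(r)$ of subsets of $X$ such that
\begin{itemize}
\item every set has diameter at most $Dr$;
\item distinct sets in the same family are at distance more than $r$, and
\item for every $x\in X$, some set contains all points of $X$ within distance $(1/\eps+2)r$ of $x$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $K:=1/\eps+3$, so that $D=4K+2$, and fix an $(r,D)$-frame. For a hub $z$, let $N(z)$ be the set of vertices of $G$ from which $z$ is weakly $(2K+1)r$-reachable. Let $R(z)$ be the set of points $x\in X$ such that every vertex within distance $r$ of $x$ lies in $N(z)$. The family $\calR_i(r)$ consists of the nonempty sets $R(z)$ with $z$ of color $i$.

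The bound on the diameters is immediate. If $N(z)$ meets $N(z')$, then one of $z,z'$ is weakly $Dr$-reachable from the other. By (H3), these two sets are disjoint when $z$ and $z'$ are distinct hubs of the same color. This implies the second property.

For the third, let $u$ be the leftmost vertex in the ball of radius $Kr$ around $x$ in $G$, and let $z$ be a hub that is weakly $r$-reachable from $u$. From any vertex of the ball, we can walk through $x$ to $u$ along shortest paths without leaving the ball. Hence the ball is contained in $N(z)$. So all points of $X$ within distance $(K-1)r$ of $x$ lie in $R(z)$.
\end{proof}

In the proof below, the use of prefix codes along nested partitions goes back to~\cite{LLR,KLMN}, and heavy children to Sleator and Tarjan~\cite{ST}. We make the coordinates of each part constant on its heavy child, at a small additive loss, so that this child can use them again.

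\begin{proof}[Proof of Theorem~\ref{thm:glue}]
Take $D$, $s$, and the families from Lemma~\ref{lem:cover}, and let $p:=\lceil\log(2D/\eps)\rceil$. Call a scale $r=2^i$ \emph{relevant} if some distance in $X$ lies in $(r/2,r]$. We construct one map for each index $a\in[s]$ and each residue $b$ modulo $p$. The required map is the concatenation of these $sp$ maps.

Fix $a$ and $b$. Let $r_1<\dots<r_M$ be the relevant scales $2^i$ with $i\equiv b\pmod p$. We define partitions $\calP_0,\dots,\calP_M$ of $X$ such that, for $k\geq1$, the parts of $\calP_k$ have diameter at most $2Dr_k$. Let $\calP_0$ consist of singletons. Given $\calP_{k-1}$, the choice of $p$ ensures that
\begin{equation}\label{eq:small}
\text{every part of $\calP_{k-1}$ has diameter at most $\eps r_k$.}
\end{equation}
So each part of $\calP_{k-1}$ meets at most one set of $\calR_a(r_k)$. For each set of $\calR_a(r_k)$, merge all parts that meet it, and leave the other parts unchanged. This defines $\calP_k$. Its parts have diameter at most $Dr_k+2\eps r_k\leq2Dr_k$.

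The parts of $\calP_k$ are the \emph{nodes of level $k$}. Nodes of different levels are regarded as distinct, even if they are equal as sets. The \emph{children} of a node of level $k\geq1$ are the nodes of level $k-1$ that it contains. Declare one largest child \emph{heavy} and the others \emph{light}.

We give each node an \emph{offset}. Nodes of level $M$ have offset $0$, and for a child $Q'$ of $Q$ we put
\[
\off(Q'):=\begin{cases}
\off(Q)&\text{if $Q'$ is heavy,}\\
\off(Q)+\lceil\log(|Q|/|Q'|)\rceil+1&\text{if $Q'$ is light.}
\end{cases}
\]
A light child satisfies $|Q'|\leq|Q|/2$, so the increment is at most $3\log(|Q|/|Q'|)$. It follows that
\begin{equation}\label{eq:offset}
\off(Q)\leq3\log(n/|Q|)\qquad\text{for every node $Q$.}
\end{equation}
Let $N:=\lceil3\log n\rceil+2$.

\begin{claim}\label{claim:node}
Let $Q$ be a node of level $k\geq1$, and let $r:=r_k$. There is a map $F_Q\colon X\to\R^N$ with the following properties.
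\begin{itemize}
\item[(i)] $F_Q$ is $1$-Lipschitz on $Q$.
\item[(ii)] $\|F_Q(x)\|_\infty\leq r$ for all $x$, and $F_Q(x)=0$ unless $d(x,X\setminus Q)>r/\eps$.
\item[(iii)] The first $\off(Q)$ coordinates of $F_Q$ are zero. For each child $Q'$ of $Q$, every coordinate with index greater than $\off(Q')$ is constant on $Q'$.
\item[(iv)] If $x$ and $y$ are both at distance at least $(1/\eps+1)r$ from $X\setminus Q$, then $\|F_Q(x)-F_Q(y)\|_\infty\geq\gap_r(x,y)-\eps r$.
\end{itemize}
\end{claim}
\begin{proof}
Let $h$ be the function of the given $r$-spider. By~\eqref{eq:spider} and~\eqref{eq:small}, each child of $Q$ meets at most one leg. For a leg $A$ that meets $Q$, let $w(A)$ be the total size of the children that meet $A$. These numbers sum to at most $|Q|$. By Kraft's inequality, these legs can be given words over $\{-1,1\}$, none a prefix of another, such that the word of $A$ has length
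\[
\ell(A):=\lceil\log(|Q|/w(A))\rceil+1.
\]

For $j\geq1$, define $g_j\colon Q\to[-r,r]$ as follows. If $x$ lies in a leg $A$ and $j\leq\ell(A)$, let $g_j(x)$ be $h(x)$ times the $j$-th letter of the word of $A$. Otherwise, let $g_j(x):=0$. All words are nonempty, and any two have opposite letters in some position. Therefore
\begin{equation}\label{eq:code}
\max_j|g_j(x)-g_j(y)|=\gap_r(x,y)\leq d(x,y)\qquad\text{for all }x,y\in Q.
\end{equation}

We modify these functions twice. First, for $x\in Q$ put
\begin{align*}
\psi(x)&:=\min\{r,\max\{0,d(x,X\setminus Q)-r/\eps\}\},\\
g'_j(x)&:=\max\{-\psi(x),\min\{g_j(x),\psi(x)\}\}.
\end{align*}
Maxima and minima of $1$-Lipschitz functions are $1$-Lipschitz, so $g'_j$ is $1$-Lipschitz.

Second, let $I_j$ be the smallest closed interval containing all values of $g'_j$ on the heavy child of $Q$. By~\eqref{eq:small}, its length is at most $\eps r$. Let $\varphi_j\colon\R\to\R$ be the continuous function with $\varphi_j(0)=0$ that has slope $0$ on $I_j$ and slope $1$ elsewhere. For all real $\xi$ and $\xi'$,
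\begin{equation}\label{eq:flat}
|\xi-\xi'|-\eps r\leq|\varphi_j(\xi)-\varphi_j(\xi')|\leq|\xi-\xi'|.
\end{equation}
For $x\in Q$, let coordinate $\off(Q)+j$ of $F_Q(x)$ be $\varphi_j(g'_j(x))$. All other entries of $F_Q$, including those at points outside $Q$, are zero.

Both modifications keep zero values at zero. Since $\ell(A)\leq\log|Q|+2$, inequality~\eqref{eq:offset} shows that $N$ coordinates are enough. Property (i) follows from~\eqref{eq:flat}, and (ii) follows from $|\varphi_j(g'_j(x))|\leq\psi(x)$.

For (iii), every coordinate is constant on the heavy child, by the choice of $\varphi_j$. Let $Q'$ be a light child, and suppose that $\off(Q)+j>\off(Q')$. If a leg $A$ meets $Q'$, then $w(A)\geq|Q'|$, and so $j>\ell(A)$. Hence $g_j$ vanishes on $Q'$, and so does the corresponding coordinate of $F_Q$.

In (iv) we have $\psi(x)=\psi(y)=r$, so $g'_j$ and $g_j$ agree at $x$ and $y$. The bound follows from~\eqref{eq:code} and~\eqref{eq:flat}.
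\end{proof}

Let $F_{a,b}:=\sum_QF_Q$, where the sum is over all nodes of positive level. For distinct $x,y\in X$, let $\mu(x,y)$ be the maximum of $\|F_Q(x)-F_Q(y)\|_\infty$ over those of these nodes that contain both $x$ and $y$. If there is no such node, let $\mu(x,y):=0$.

\begin{claim}\label{claim:sum}
$\bigl|\,\|F_{a,b}(x)-F_{a,b}(y)\|_\infty-\mu(x,y)\bigr|\leq4\eps\,d(x,y)$.
\end{claim}
\begin{proof}
We split the sum $\sum_Q(F_Q(x)-F_Q(y))$ according to how many of $x,y$ lie in $Q$. Nodes containing neither point contribute nothing.

The nodes containing both points form a chain. Suppose that for one of them, say $Q^*$, coordinate $j$ of $F_{Q^*}(x)-F_{Q^*}(y)$ is nonzero. By (iii), $j>\off(Q^*)$. Let $Q$ be a proper ancestor of $Q^*$, and let $Q'$ be the child of $Q$ containing $Q^*$. Offsets do not decrease from parent to child, so $j>\off(Q')$. By (iii) again, coordinate $j$ of $F_Q$ has the same value at $x$ and $y$. Thus in each coordinate at most one node of the chain contributes. The total contribution of the chain therefore has norm exactly $\mu(x,y)$.

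Finally, let $Q$ be a node of level $k$ with $x\in Q$ and $y\notin Q$. By (ii), its contribution has norm at most $r_k$, and is zero unless $r_k<\eps\,d(x,y)$. There is at most one such node on each level, and the $r_k$ are distinct powers of $2$. So these nodes contribute at most $2\eps\,d(x,y)$ in total. The same bound holds with $x$ and $y$ exchanged.
\end{proof}

By (i), we have $\mu(x,y)\leq d(x,y)$. Hence every map $F_{a,b}$ is $(1+4\eps)$-Lipschitz, and so is their concatenation $F$. It has $spN=\calO(\log n)$ coordinates.

For the lower bound, let $r=2^i$ satisfy $r/2<d(x,y)\leq r$, and let $b$ be the residue of $i$. By Lemma~\ref{lem:cover}, there are $a\in[s]$ and $R\in\calR_a(r)$ such that $R$ contains all points within distance $(1/\eps+2)r$ of $x$. In the construction for $a$ and $b$, we have $r=r_k$ for some $k$, and $R$ is contained in a node $Q$ of level $k$. Both $x$ and $y$ are at distance more than $(1/\eps+1)r$ from $X\setminus Q$. By (iv) and Claim~\ref{claim:sum},
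\[
\|F(x)-F(y)\|_\infty\geq\gap_r(x,y)-\eps r-4\eps\,d(x,y)\geq\gap_r(x,y)-5\eps r.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:applications}

The question in~\cite{FGK} arose from a comparison of embeddings with distance labelings, in which the distance may be estimated from two labels by an arbitrary rule. Thorup~\cite{Tho} showed that $n$-vertex planar graphs have $(1+\eps)$-approximate distance labels of $\calO(\log n)$ words. By Theorem~\ref{thm:main}, embeddings into $\ell_\infty$ are longer by a logarithmic factor in the worst case.

This factor disappears when all distances are raised to a power less than $1$. The proof combines Theorem~\ref{thm:one-scale} with Assouad's summation over scales~\cite{Ass}, which Har-Peled and Mendel~\cite{HM} used in the same way for doubling metrics.

\begin{corollary}\label{cor:snowflake}
Fix $t$, $\gamma\in(0,1)$, and $\alpha>1$. For every $n$-point $K_t$-minor-free metric $(X,d)$, the metric $(X,d^\gamma)$ embeds into $\ell_\infty$ with distortion at most $\alpha$ and $\calO(\log n)$ coordinates. The hidden constant depends on $t$, $\gamma$, and $\alpha$.
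\end{corollary}
\begin{proof}
Let $r_i:=(1+\eps)^i$, and let $J$ be the finite set of integers $i$ for which some distance lies in $(r_{i-1},r_i]$. For $i\in J$, let $h_{i,1},\dots,h_{i,m}$ be the functions given by Theorem~\ref{thm:one-scale} for $r_i$, where $m=\calO(\log n)$. Let $p\geq3$ be an integer. For each residue $b$ modulo $p$ and each $j\in[m]$, take the coordinate
\[
\sum_{i\in J,\ i\equiv b}r_i^{\gamma-1}h_{i,j}.
\]

Consider two points at distance $\Delta>0$. The term with index $i$ differs between them by at most
\[
r_i^{\gamma-1}\min\{r_i,\Delta\}=\Delta^\gamma\min\{(r_i/\Delta)^\gamma,(\Delta/r_i)^{1-\gamma}\}\leq\Delta^\gamma.
\]
In each residue class, at most one index satisfies $(1+\eps)^{-p/2}<r_i/\Delta<(1+\eps)^{p/2}$. The other terms are bounded by two geometric series. They contribute at most $\eps\Delta^\gamma$ in total if $p$ is large enough in terms of $\eps$ and $\gamma$. So every coordinate differs by at most $(1+\eps)\Delta^\gamma$.

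Now let $r_{i-1}<\Delta\leq r_i$. For some $j$, the term $r_i^{\gamma-1}h_{i,j}$ differs by at least $r_i^{\gamma-1}(\Delta-3\eps r_i)\geq(1-4\eps)\Delta^\gamma$. The coordinate containing this term differs by at least $(1-5\eps)\Delta^\gamma$. It remains to take $\eps$ small and rescale.
\end{proof}

We turn to the dependence on $\eps$. Theorem~\ref{thm:one-scale} uses $\lceil2(1+1/\eps)^{2c(t,2/\eps)}\ln n\rceil$ functions, and Theorem~\ref{thm:half} uses at most $(1+1/\eps)(2/\eps+2)^{2c(t,16/\eps)}$ spiders. In Theorem~\ref{thm:glue}, the factor $sp$ is polynomial in $1/\eps$. Replacing $\eps$ by a constant fraction of it gives the following bounds.

\begin{corollary}\label{cor:explicit}
For every $t$ there is a polynomial $P_t$ such that every $n$-point $K_t$-minor-free metric $X$ satisfies
\[
\dim_{1+\eps}(X)\leq2^{P_t(1/\eps)}\log^2n
\qquad\text{and}\qquad
\dim_{2+\eps}(X)\leq2^{P_t(1/\eps)}\log n.
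\]
\end{corollary}

For $t\geq5$, the first bound must be at least exponential in $1/\eps$. This follows from the next theorem, whose graphs are the cover graphs of posets constructed in~\cite[Section~3]{JMOW}.

\begin{theorem}\label{thm:exp}
For every integer $k\geq2$ there is a graph with positive edge lengths, treewidth at most $3$, and fewer than $2^{k+2}$ vertices, whose metric $X$ satisfies $\dim_\alpha(X)\geq2^{k-1}$ for all $\alpha\in[1,1+1/k)$.
\end{theorem}
\begin{proof}
The poset $T_1$ has elements $a_1,a_2,b_1,b_2$ and relations $a_1<b_2$ and $a_2<b_1$. To obtain $T_j$ from $T_{j-1}$, consider each incomparable pair $(a,b)$ with $a$ minimal and $b$ maximal. Add a new copy of $T_1$ for it, with both minimal elements below $a$ and both maximal elements above $b$. Then take the transitive closure.

It is shown in~\cite{JMOW} that the cover graph of $T_k$ has treewidth at most $3$, and that the minimal and maximal elements of $T_k$ can be listed as $a_i$ and $b_i$ ($i\in[2^k]$) so that $a_i<b_j$ exactly when $i\neq j$. This graph has $2^{k+2}-4$ vertices and is connected for $k\geq2$.

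Give the minimal and maximal elements created in step $j$ the heights $-j$ and $j$, respectively. Heights increase strictly along the order. Let the length of each edge of the cover graph be the difference between the heights of its ends. Then $d(a_i,b_j)=2k$ for $i\neq j$. A path from $a_i$ to $b_i$ must descend along some edge, so $d(a_i,b_i)\geq2k+2$.

Consider an embedding with distortion less than $1+1/k$. For each $i$, some coordinate or its negative is a function $f$ with $f(b_i)-f(a_i)>2k$. The same $f$ cannot serve two indices $i\neq j$, because
\[
f(b_i)-f(a_i)+f(b_j)-f(a_j)\leq d(a_j,b_i)+d(a_i,b_j)=4k.
\]
Hence there are at least $2^{k-1}$ coordinates.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main} does not cover distortion exactly $2$. There our results give only $\Omega(\log n)$ and $\calO(\log^2n)$.

\begin{problem}
What is the order of the maximum of $\dim_2(X)$ over planar metrics $X$ with $n$ points?
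\end{problem}

The same two bounds are all that we obtain for treewidth $2$ and distortion $1+\eps$, since the construction in Theorem~\ref{thm:lower} creates $K_4$ minors.

\begin{problem}
Do metrics of graphs of treewidth at most $2$ satisfy $\dim_{1+\eps}(X)=\calO(\log n)$ for every fixed $\eps>0$?
\end{problem}

Finally, Theorem~\ref{thm:exp} leaves room for a better dependence on $\eps$ in the planar case.

\begin{problem}
Is there a polynomial $P$ such that every $n$-point planar metric satisfies $\dim_{1+\eps}(X)\leq P(1/\eps)\log^2n$?
\end{problem}

\end{document}
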